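\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\mathrm{osc}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[H\"older estimates by sup-convolution]{H\"older Estimates by Sup-Convolution for Integro-Differential Equations with Coercive Hamiltonians.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Barles, Koike, Ley and Topp on H\"older regularity up to the boundary for subsolutions of nonlocal equations with a dominant gradient term. The equation is tested once, with a paraboloid. This bounds the gradient of the sup-convolution of the subsolution, seen as a function of both the point and the scale, and the theorem follows by integration along three segments. No barrier, censoring of the operator or doubling of variables is needed. The same proof covers Lipschitz domains and sublinear Hamiltonians.
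\end{abstract}

\maketitle

\section{Introduction.}

In~\cite{BKLT}, Barles, Koike, Ley and Topp show that a gradient term with fast enough growth regularizes the subsolutions of a nonlocal equation, however degenerate the diffusion may be. A typical example is
\begin{equation*}
a(x)(-\Delta)^{\sigma/2}u + b(x)|Du|^m = f(x) \quad \mbox{in } \Omega,
\end{equation*}
where $\sigma\in(0,2)$, $m>\max\{1,\sigma\}$, $a\geq 0$ and $f$ are bounded, and $b\geq b_0>0$. For this example their main theorem, \cite[Theorem 2.1]{BKLT}, states that bounded subsolutions are H\"older continuous with exponent $(m-\sigma)/m$, up to the boundary if $\Omega$ is of class $C^{1,1}$. The seminorm grows only like the power $1/m$ of the oscillation of $u$. This leads to the a priori bounds on which their study of the large time behavior rests. A companion result, \cite[Theorem 2.2]{BKLT}, gives a better exponent in the interior.

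The corresponding second-order result is due to Capuzzo-Dolcetta, Leoni and Porretta~\cite{CDLP}. Its proof was shortened by Barles~\cite{Barles}, whose scheme is followed in~\cite{BKLT}. The equation is first rewritten with a censored operator, which only sees $\Omega$. Next, a barrier is built in each ball, singular at the center and on the boundary, and the nonlocal operator is estimated on it. The comparison with this barrier uses a doubling of variables and a state-constraint argument. Finally, a dyadic chain of points carries the estimate to $\partial\Omega$.

Among later works, Barles and Topp~\cite{BT} obtain global H\"older and Lipschitz estimates for censored operators of order $\sigma<1$. Ciomaga, L\^e, Ley and Topp~\cite{CLLT} improve the interior exponent for \emph{solutions}, when the L\'evy measures depend regularly on $x$. For subsolutions, the shortest argument we know is that of Biswas, Sen and Topp~\cite[Section 2]{BST}, who treat the fractional $p$-Laplacian by comparison with a single power $L|x-x_0|^\beta$. This is an interior argument. The power has to exceed the oscillation of $u$ at the edge of a ball contained in $\Omega$, so $L$ blows up as $x_0$ approaches $\partial\Omega$.

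Our proof of the main theorem uses no comparison with a supersolution. Let $M$ be larger than the oscillation of $u$ and consider
\begin{equation}\label{defU}
U(x,t)=\sup_{y\in\Omega}\Big\{u(y)-M\frac{|x-y|^2}{t^2}\Big\}.
\end{equation}
With this normalization $t$ is a length, and the supremum is attained within distance $t$ of $x$. At the maximum point $u$ is touched by a paraboloid, and the equation bounds its slope by $Ct^{\gamma-1}$, where $\gamma$ is the desired exponent. The derivative in $t$ is no larger than this slope. Hence
\begin{equation*}
|\partial_tU|\leq|D_xU|\leq Ct^{\gamma-1}
\end{equation*}
whenever $t$ is small compared with the distance from $x$ to $\partial\Omega$. To compare $u(x)$ with $u(x')$, we go up to the height $t=|x-x'|$, move across, and come down. Near the boundary we simply tilt the two vertical segments into the domain.

The ingredients are classical. The function~\eqref{defU} is a reparametrization of the usual sup-convolution, see Lasry and Lions~\cite{LL}. Deducing H\"older continuity from such a gradient bound is the argument of Hardy and Littlewood~\cite{HL} for analytic functions, see also Gehring and Martio~\cite{GM}. A three-legged path, applied to $u$ itself, appears in~\cite[Proposition 2.1]{Barles}. An auxiliary parameter tuned to $|x-x'|$ is used by Cardaliaguet and Rainer~\cite[Section 3]{CR}, where it is the time variable of a supersolution built by stochastic control. Our contribution is the observation that the equation directly gives the Hardy--Littlewood bound for~\eqref{defU}.

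The statements are collected in Section~\ref{secstat}, two lemmas are proved in Section~\ref{seclem}, and the theorems in Section~\ref{secproof}. We include the interior theorem and the oscillation bound of~\cite{BKLT}, and Section~\ref{secLI} treats L\'evy-Ito operators. We do not revisit the application to the evolution problem. Results of~\cite{BKLT} are numbered as in the arXiv version, and none of them is used in the proofs.

\medskip
\noindent
{\bf Basic Notation.}
The open ball of center $x$ and radius $r$ is $B_r(x)$, with $B_r=B_r(0)$ and $B=B_1$. Throughout, $\Omega\subset\R^N$ is a bounded connected open set, $d(x)=\mathrm{dist}(x,\R^N\setminus\Omega)$ and $\Omega^\delta=\{d>\delta\}$. We write $\osc_Eu=\sup_Eu-\inf_Eu$. We call $\Omega$ Lipschitz if, near each boundary point and in suitable orthonormal coordinates, it is the region above the graph of a Lipschitz function. Domains of class $C^{1,1}$ have this property.

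\section{Regularity.}

\subsection{Assumptions and Statement of the Results.}\label{secstat}
Fix $\sigma\in(0,2)$, and let $\{\nu_x\}$ be nonnegative Borel measures on $\R^N$. Since $\Omega$ is bounded, the hypotheses of~\cite{BKLT} give the following two bounds, for all $x\in\Omega$ and $t\in(0,1)$.

\medskip
\noindent
{\bf (M1)} \textsl{For each $\alpha\in[0,2]$ there is a constant $C_\alpha$ such that}
\begin{equation*}
\int_{B_t^c}\min\{1,|z|^\alpha\}\,\nu_x(dz)\leq C_\alpha h_\alpha(t),
\qquad
h_\alpha(t)=\begin{cases}t^{\alpha-\sigma}&\mbox{if }\alpha<\sigma,\\ 1+|\ln t|&\mbox{if }\alpha=\sigma,\\ 1&\mbox{if }\alpha>\sigma.\end{cases}
\end{equation*}

\noindent
{\bf (M2)} \textsl{For each $\alpha\in(\sigma,2]$ there is a constant $C_\alpha$ such that}
\begin{equation*}
\int_{B_t}|z|^\alpha\,\nu_x(dz)\leq C_\alpha t^{\alpha-\sigma}.
\end{equation*}

Put $\chi=\mathbf{1}_B$ if $\sigma\geq1$ and $\chi=0$ if $\sigma<1$. The nonlocal operator is
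\begin{equation*}
I_x(\phi,x)=\int_{\R^N}[\phi(x+z)-\phi(x)-\chi(z)\langle D\phi(x),z\rangle]\,\nu_x(dz).
\end{equation*}
For $A,b_0>0$, $m>\sigma$ and $\theta\in[0,m)$, we study
\begin{equation}\label{eq}\tag{P}
-I_x(u,x)+b_0|Du(x)|^m=A(d(x)^{-\theta}+1),\quad x\in\Omega.
\end{equation}

Subsolutions are meant in the usual viscosity sense~\cite{BI}. They are bounded Borel functions $u:\R^N\to\R$, upper semicontinuous in $\Omega$, with the following property. If $t\in(0,1)$, $B_t(y)\subset\Omega$, $\phi\in C^2(\bar B_t(y))$, and $y$ maximizes $u-\phi$ over $B_t(y)$, then $p=D\phi(y)$ satisfies
\begin{equation}\label{visc}
\begin{split}
b_0|p|^m\leq{}& A(d(y)^{-\theta}+1)+\int_{B_t}[\phi(y+z)-\phi(y)-\chi(z)\langle p,z\rangle]\,\nu_y(dz)\\
&+\int_{B_t^c}[u(y+z)-u(y)-\chi(z)\langle p,z\rangle]\,\nu_y(dz).
\end{split}
\end{equation}

Given a subsolution $u$, we set
\begin{equation*}
\Omega_\nu=\Omega\cup\bigcup_{x\in\Omega}(x+\mathrm{supp}\,\nu_x),\qquad M=1+\osc_{\Omega_\nu}u.
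\end{equation*}
In~\cite{BKLT} the union runs over $\bar\Omega$, which can only increase $M$. By the \emph{data} we mean $\sigma,m,\theta,b_0$ and the constants in (M1)-(M2). Unless we say otherwise, $C$ denotes a constant depending only on the data.

\begin{teo}\label{teobdy}
Assume (M1)-(M2), $m>\sigma$ and $\theta\in[0,m)$, and let
\begin{equation*}
\gamma=\min\{(m-\sigma)/m,\ (m-\theta)/m\}.
\end{equation*}
Every bounded viscosity subsolution $u$ of~\eqref{eq} satisfies
\begin{equation}\label{holder}
|u(x)-u(x')|\leq C(A+M)^{1/m}|x-x'|^\gamma
\end{equation}
for all $x,x'\in\Omega$ such that $|x-x'|<\min\{1,d(x)/3,d(x')/3\}$.

If $\Omega$ is Lipschitz, then~\eqref{holder} holds for all $x,x'\in\Omega$, with $C$ depending also on $\Omega$. In particular, $u|_\Omega$ extends to a function in $C^{0,\gamma}(\bar\Omega)$.
\end{teo}

This contains~\cite[Theorem 2.1]{BKLT}, where $m>\max\{1,\sigma\}$ and the boundary is $C^{1,1}$, with the same exponent and the same dependence on $A$ and on the oscillation. It also contains~\cite[Theorem 2.10]{BKLT}, which gives the exponents strictly below $\gamma$ when $\sigma<m\leq1$.

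The second result is the interior estimate.

\begin{teo}\label{teoint}
Assume (M1)-(M2), $m>\max\{1,\sigma\}$ and $\theta\in[0,m)$, and let
\begin{equation*}
\beta=\begin{cases}(m-\sigma)/(m-1)&\mbox{if }\sigma>1,\\ \mbox{any number in }(0,1)&\mbox{if }\sigma=1,\\ 1&\mbox{if }\sigma<1.\end{cases}
\end{equation*}
If $u$ is a bounded viscosity subsolution of~\eqref{eq} and $r\in(0,1)$, then
\begin{equation*}
|u(x)-u(x')|\leq L|x-x'|^\beta\quad\mbox{for all }x,x'\in\Omega^{2r},
\end{equation*}
where $L$ depends only on the data, $\beta$, $A$, $M$ and $r$.
\end{teo}

This contains~\cite[Theorem 2.2]{BKLT}, whose exponent is $\min\{\beta,(m-\theta)/m\}$. The constant obtained there also depends on the distance to the boundary.

\subsection{Two Key Lemmas.}\label{seclem}
From now on $u$ is a bounded subsolution of~\eqref{eq}. The first lemma is the definition~\eqref{visc} written for a paraboloid. We use the notation
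\begin{equation*}
\ell(t)=t^{1-\sigma}\ \mbox{ if }\sigma\neq1,\qquad \ell(t)=1+|\ln t|\ \mbox{ if }\sigma=1.
\end{equation*}

\begin{lema}\label{lematest}{\bf (Testing with a Paraboloid)}
Let $t\in(0,1)$, $d(y)\geq t$, $p\in\R^N$ and $\Lambda\geq0$. Suppose that
\begin{equation}\label{touch}
u(y+z)-u(y)\leq\langle p,z\rangle+\Lambda\frac{|z|^2}{t^2}\quad\mbox{for }|z|<t.
\end{equation}
Then
\begin{equation*}
b_0|p|^m\leq A(d(y)^{-\theta}+1)+C\Lambda t^{-\sigma}+C|p|\ell(t)+\int_{B_t^c}[u(y+z)-u(y)]\,\nu_y(dz).
\end{equation*}
\end{lema}

\noindent
{\bf\textit{Proof:}} In~\eqref{visc}, take for $\phi(y+z)$ the right-hand side of~\eqref{touch}. By (M2) with $\alpha=2$, its quadratic part contributes at most $C\Lambda t^{-\sigma}$. The terms linear in $p$ add up to
\begin{equation*}
-\int_{B\setminus B_t}\langle p,z\rangle\,\nu_y(dz)\ \mbox{ if }\sigma\geq1,
\qquad
\int_{B_t}\langle p,z\rangle\,\nu_y(dz)\ \mbox{ if }\sigma<1.
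\end{equation*}
These are at most $C|p|\ell(t)$, by (M1) and (M2) respectively, with $\alpha=1$.
\qed

\medskip

Now let $U$ be the function~\eqref{defU}, that is,
\begin{equation*}
U=\sup_{y\in\Omega}\psi_y,\qquad \psi_y(x,t)=u(y)-M\frac{|x-y|^2}{t^2}.
\end{equation*}
We consider it on the set $\mathcal{D}=\{(x,t):0<t<1,\ 2t\leq d(x)\}$.

\begin{lema}\label{lemagrad}{\bf (Gradient Bound)}
For $(x,t)\in\mathcal{D}$ we have
\begin{equation}\label{trace}
u(x)\leq U(x,t)\leq\sup_{B_t(x)}u.
\end{equation}
Moreover, $U$ is Lipschitz continuous along every closed segment $s\mapsto(x(s),t(s))$ contained in $\mathcal{D}$, and for almost every $s$
\begin{equation}\label{grad}
\Big|\frac{d}{ds}U(x(s),t(s))\Big|\leq K\big(|\dot x|+|\dot t|\big)\,t(s)^{\gamma-1},\qquad K=C(A+M)^{1/m}.
\end{equation}
\end{lema}

\noindent
{\bf\textit{Proof:}} Fix $(x,t)\in\mathcal{D}$. If $y\in\Omega$ and $|y-x|\geq t$, then
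\begin{equation*}
\psi_y(x,t)\leq u(y)-M<u(x)=\psi_x(x,t).
\end{equation*}
Since $u$ is upper semicontinuous on $\bar B_t(x)\subset\Omega$, the supremum defining $U(x,t)$ is attained at some $y\in B_t(x)$. This gives~\eqref{trace}, and also $d(y)\geq t$.

Let $p=D_x\psi_y(x,t)=2M(y-x)/t^2$. As $|y-x|<t$, we have
\begin{equation}\label{dt}
|\partial_t\psi_y(x,t)|=\frac{|y-x|}{t}\,|p|\leq|p|\leq\frac{2M}{t}.
\end{equation}
The inequality $\psi_{y+z}(x,t)\leq\psi_y(x,t)$ is exactly~\eqref{touch} with $\Lambda=M$. Also, $u(y+z)-u(y)\leq M$ on the support of $\nu_y$, and $\nu_y(B_t^c)\leq Ct^{-\sigma}$ by (M1) with $\alpha=0$. Lemma~\ref{lematest} therefore gives
\begin{equation*}
b_0|p|^m\leq2At^{-\theta}+CMt^{-\sigma}+C|p|\ell(t).
\end{equation*}
If $\sigma\neq1$, then $|p|\ell(t)\leq2Mt^{-\sigma}$ by~\eqref{dt}. If $\sigma=1$, then $m>1$, and by Young's inequality the last term is at most
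\begin{equation*}
\frac{b_0}{2}|p|^m+C\ell(t)^{m/(m-1)}\leq\frac{b_0}{2}|p|^m+CMt^{-1}.
\end{equation*}
Since $\max\{\sigma,\theta\}=m(1-\gamma)$, in both cases we obtain
\begin{equation}\label{slope}
|p|\leq Kt^{\gamma-1}.
\end{equation}

Finally, consider a closed segment in $\mathcal{D}$. Because $\Omega$ is bounded, the functions $\psi_y$, $y\in\Omega$, are Lipschitz along it with a common constant, and so is $U$. Take a point inside the segment where the restriction of $U$ is differentiable, and let $y$ be a maximizer for this point. The nonnegative function $U-\psi_y$ vanishes there, so $U$ and $\psi_y$ have the same derivative along the segment. Thus~\eqref{grad} follows from~\eqref{dt} and~\eqref{slope}.
\qed

\subsection{Proofs of the Theorems.}\label{secproof}
The equation plays no further role in the proof of the main theorem.

\medskip
\noindent
{\bf\textit{Proof of Theorem~\ref{teobdy}:}}

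\smallskip
\noindent
\textsl{1.- Three segments.} Let $x,x'\in\Omega$ with $h=|x-x'|\in(0,1)$. Suppose that some $v\in\R^N$ satisfies
\begin{equation}\label{cone}
d(x+sv)\geq3s\quad\mbox{and}\quad d(x'+sv)\geq3s\quad\mbox{for }0<s\leq h.
\end{equation}
For $\varepsilon\in(0,h)$, join the following four points by segments, in this order:
\begin{equation*}
(x+\varepsilon v,\varepsilon),\quad(x+hv,h),\quad(x'+hv,h),\quad(x'+\varepsilon v,\varepsilon).
\end{equation*}
The first and last segments lie in $\mathcal{D}$ by~\eqref{cone}. So does the middle one, along which $d\geq3h-h$. Integrating~\eqref{grad}, we find
\begin{equation}\label{three}
\begin{split}
|U(x+\varepsilon v,\varepsilon)-U(x'+\varepsilon v,\varepsilon)|
&\leq Kh^\gamma+2K(1+|v|)\int_0^hs^{\gamma-1}ds\\
&\leq\frac{3}{\gamma}(1+|v|)Kh^\gamma.
\end{split}
\end{equation}

\smallskip
\noindent
\textsl{2.- Local estimate.} If $3h\leq\min\{d(x),d(x')\}$, then~\eqref{cone} holds with $v=0$. By~\eqref{trace} and upper semicontinuity, $U(\cdot,\varepsilon)\to u$ pointwise in $\Omega$ as $\varepsilon\to0$. Hence~\eqref{three} gives the first assertion. In particular, $u$ is continuous in $\Omega$.

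\smallskip
\noindent
\textsl{3.- Estimate up to the boundary.} Now that $u$ is continuous, \eqref{trace} shows that the left-hand side of~\eqref{three} tends to $|u(x)-u(x')|$ for any $v$ satisfying~\eqref{cone}.

Let $\Omega$ be Lipschitz. Each $\xi\in\bar\Omega$ has a neighborhood in which one vector $v$ satisfies~\eqref{cone} for all pairs of points of $\Omega$. If $\xi\in\Omega$, take $v=0$. If $\xi\in\partial\Omega$ and $\Omega$ is, near $\xi$, the region above the graph of a $\kappa$-Lipschitz function, take $v=3(1+\kappa)e_N$. Indeed, $B_{3s}(x+sv)$ lies above the graph whenever $x$ does.

By compactness of $\bar\Omega$, there are $h_0\in(0,1)$ and $C_\Omega$, depending only on $\Omega$ and $\gamma$, such that
\begin{equation*}
|u(x)-u(x')|\leq C_\Omega K|x-x'|^\gamma\quad\mbox{for }x,x'\in\Omega,\ |x-x'|<h_0.
\end{equation*}
Cover $\Omega$ by $n$ open balls of radius $h_0/2$. The interval $u(\Omega)$ is then covered by $n$ intervals of length $C_\Omega Kh_0^\gamma$. Thus $\osc_\Omega u\leq nC_\Omega Kh_0^\gamma$, which gives~\eqref{holder} also when $|x-x'|\geq h_0$.
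\qed

\medskip

As in~\cite[Corollary 2.9]{BKLT}, the power $1/m$ in~\eqref{holder} yields an a priori estimate.

\begin{cor}\label{corosc}{\bf (Bound on the Oscillation)}
In Theorem~\ref{teobdy}, assume in addition that $m>1$, that $\Omega$ is Lipschitz and that $\osc_{\Omega_\nu}u=\osc_\Omega u$. Then $\osc_\Omega u$ is bounded by a constant depending only on the data, $A$ and $\Omega$.
\end{cor}

\noindent
{\bf\textit{Proof:}} By~\eqref{holder}, $M-1\leq C\,\mathrm{diam}(\Omega)^\gamma(A+M)^{1/m}$. This bounds $M$, since $m>1$.
\qed

\medskip

The equality of the oscillations holds for censored operators, for which $\Omega_\nu=\Omega$. It also holds when $u$ is periodic and $\Omega$ is a ball containing a period cell.

For the interior theorem we keep the comparison with a power used in~\cite{BKLT,BST}. The only change is that Lemma~\ref{lematest} and a concavity inequality replace the evaluation of the operator on that power.

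\medskip
\noindent
{\bf\textit{Proof of Theorem~\ref{teoint}:}} Here $C$ may also depend on $\beta$. Fix $x\in\Omega^{2r}$ and $L\geq Mr^{-\beta}$, and set $\phi(y)=L|y-x|^\beta$. By symmetry in $x$ and $x'$, it is enough to prove that $u\leq u(x)+\phi$ in $\Omega_\nu$ when $L$ is large, uniformly in $x$.

Outside $B_r(x)$ this inequality holds because $\phi\geq M$. If it fails somewhere, then $u-\phi$ attains its maximum over $\Omega_\nu$ at a point $y$ with $t:=|y-x|\in(0,r)$. Note that $d(y)>r>t$. Let $p=D\phi(y)$, so that $|p|=\beta Lt^{\beta-1}$. For $y+z\in\Omega_\nu$, the concavity of $s\mapsto s^{\beta/2}$ gives
\begin{equation*}
\begin{split}
u(y+z)-u(y)&\leq L\big(t^2+2\langle y-x,z\rangle+|z|^2\big)^{\beta/2}-Lt^\beta\\
&\leq\langle p,z\rangle+Lt^{\beta-2}|z|^2.
\end{split}
\end{equation*}
For the same $z$ we have $u(y+z)-u(y)\leq L\min\{1,|z|^\beta\}$, since $M\leq L$ and $\phi(y+z)-\phi(y)\leq L|z|^\beta$. By Lemma~\ref{lematest} with $\Lambda=Lt^\beta$ and (M1) with $\alpha=\beta$,
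\begin{equation*}
b_0(\beta L)^mt^{m(\beta-1)}\leq A(r^{-\theta}+1)+CL\big[t^{\beta-\sigma}+t^{\beta-1}\ell(t)+h_\beta(t)\big].
\end{equation*}
Each of the three terms in the bracket is at most $Ct^{m(\beta-1)}$:
\begin{itemize}
\item if $\sigma>1$, each equals $t^{\beta-\sigma}=t^{m(\beta-1)}$;
\item if $\sigma=1$, each is at most $t^{\beta-1}\ell(t)$, and $\ell(t)\leq Ct^{(m-1)(\beta-1)}$;
\item if $\sigma<1$, then $\beta=1$ and each is at most $1$.
\end{itemize}
Dividing by $t^{m(\beta-1)}\geq1$, we get $b_0\beta^mL^m\leq A(r^{-\theta}+1)+CL$. Since $m>1$, this is false for $L$ large.
\qed

\subsection{The Case of L\'evy-Ito Operators.}\label{secLI}
Let $\nu$ be a single measure satisfying (M1)-(M2). Let $j$ be a jump function, measurable in $z$, with $|j(x,z)|\leq C_j|z|$ for some $C_j\geq1$. Consider~\eqref{eq} with $I_x$ replaced by
\begin{equation*}
I_x^j(\phi,x)=\int_{\R^N}[\phi(x+j(x,z))-\phi(x)-\chi(z)\langle D\phi(x),j(x,z)\rangle]\,\nu(dz),
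\end{equation*}
and define $\Omega_\nu$ using the images of $\nu$ under the maps $j(x,\cdot)$.

In the proof of Lemma~\ref{lematest}, split the integral at $|z|=t/C_j$, so that the jumps in the inner part are shorter than $t$. The same computation gives the same conclusion, with $C$ depending also on $C_j$ and with the last term replaced by
\begin{equation*}
\int_{|z|\geq t/C_j}[u(y+j(y,z))-u(y)]\,\nu(dz).
\end{equation*}
By (M1), this term is again at most $CMt^{-\sigma}$ in the proof of Lemma~\ref{lemagrad}, and at most $CLh_\beta(t)$ in the proof of Theorem~\ref{teoint}. The operator appears nowhere else. Hence Theorems~\ref{teobdy} and~\ref{teoint} and Corollary~\ref{corosc} hold for $I_x^j$, with constants depending also on $C_j$. This includes~\cite[Theorem 2.13]{BKLT}, the regularity result used in that paper for the ergodic problem and the large time behavior.

\end{document}
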